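\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{\bf Log-concavity of shifted Plancherel measures\\ and a dual of Stanley's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stanley's inequality says that, in a random linear extension of a finite poset, the probability that an element $z$ receives the label $n$ is log-concave in $n$. We fix $n$ and let $z$ vary. We prove that this probability is unimodal along every chain of every finite poset, and log-concave along every orbit of a translation. The number of labels at most $n$ on such an orbit is also log-concave. This applies to standard tableaux of any skew shape in any dimension, and to shifted tableaux. As a limit, we find that the multiplicity of each content has a log-concave law under the shifted Plancherel measure of any fixed size. There are analogous results for all extreme characters of the infinite symmetric group, linear or spin, and for Jack--Plancherel measures. Chen's conjecture on longest increasing subsequences, recently proved by Li, is the case of the first row of an infinitely large square.
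\end{abstract}

\section{Introduction}

\subsection{Partitions and linear extensions}

Our notation for partitions is that of \cite{Macdonald}. For a strict partition $\lambda$ of length $\ell(\lambda)$, the shifted diagram is
$$
S(\lambda)=\{(i,j)\in\bZ^2 : 1\le i\le \ell(\lambda),\ i\le j\le \lambda_i+i-1\},
$$
and the box $(i,j)$ has {\it content} $j-i$. We write $f^{\lambda/\mu}$ and $g^{\lambda/\mu}$ for the numbers of ordinary and shifted standard tableaux of skew shape.

A {\it linear extension} of a poset $Q$ with $m$ elements is an order-preserving bijection $T:Q\to\{1,\dots,m\}$. Let $e(Q)$ be their number. We give $\bZ^d$ the componentwise order. A {\it skew shape} in $\bZ^d$ is a finite subset $Q$ such that $a\le b\le c$ and $a,c\in Q$ imply $b\in Q$. Its linear extensions are its {\it standard tableaux}.

A sequence $(p_k)_{k\in\bZ}$ of nonnegative numbers is {\it log-concave} if
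\begin{equation}\label{eq:LC}
p_k\,p_{k+r+s}\le p_{k+r}\,p_{k+s}\qquad(k\in\bZ,\ r,s\ge0).
\end{equation}
Equivalently, $p_k^2\ge p_{k-1}p_{k+1}$ for all $k$ and the support is an interval. Sequences indexed by an interval are extended by zero. Log-concave sequences are unimodal, and \eqref{eq:LC} is preserved by pointwise limits.

\subsection{Shifted Plancherel measure}

Fix a strict partition $\mu$. For strict partitions $\lambda$ of $|\mu|+n$, put
\begin{equation}\label{eq:Pmu}
\bP_{\mu,n}(\lambda)=\frac{|\mu|!}{(|\mu|+n)!}\,2^{\,n-\ell(\lambda)+\ell(\mu)}\,\frac{g^\lambda}{g^\mu}\,g^{\lambda/\mu}.
\end{equation}
For $\mu=\emptyset$ this is the shifted Plancherel measure $2^{n-\ell(\lambda)}(g^\lambda)^2/n!$. Han and Xiong \cite{HX} and Matsumoto \cite{M} proved that symmetric functions of the numbers $c(c+1)/2$, where $c$ runs over the contents of $S(\lambda)$, have $\bP_{\mu,n}$-averages that are polynomial in $n$. Every such content evaluation is a function of the multiplicities
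$$
m_c(\lambda)=\#\{\text{boxes of $S(\lambda)$ with content $c$}\}=\#\{i:\lambda_i>c\}.
$$
Our first result concerns the laws of these multiplicities at each fixed size.

\begin{thm}\label{thm:shifted}
Let $\mu$ be a strict partition.
\begin{enumerate}
\item[(i)] For all $n,c\ge0$, the law of $m_c(\lambda)$ under $\bP_{\mu,n}$ is log-concave. In particular, the law of $\ell(\lambda)$ is log-concave.
\item[(ii)] For $a\ge1$, the probability $\bP_{\mu,n}(\lambda_k=a)$ is log-concave in $k\ge1$, and also in $n$.
\item[(iii)] For $1\le a\le b$, $1\le k\le k'$ and $n\le n'$,
$$
\bP_{\mu,n}(\lambda_{k'}=b)\,\bP_{\mu,n'}(\lambda_k=a)\le
\bP_{\mu,n}(\lambda_{k'}=a)\,\bP_{\mu,n'}(\lambda_k=b).
$$
\end{enumerate}
\end{thm}

For example, when $\mu=\emptyset$ and $n=10$, the probabilities of the lengths $1,2,3,4$ are $1/10!$ times $512$, $1244416$, $2374656$, $9216$.

\subsection{Tableaux of a fixed shape}

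Plancherel measures describe the small entries of a random tableau of a very large shape. It turns out that log-concavity holds already for each finite shape.

\begin{thm}\label{thm:tableaux}
Let $T$ be a uniformly random standard tableau of a skew shape $Q\subset\bZ^d$. Let $z\in\bZ^d$, let $v\in\bZ_{\ge0}^d$ be nonzero, and fix $n$.
\begin{enumerate}
\item[(i)] The probability that the entry $n$ lies in the box $z+kv$ is log-concave in $k$.
\item[(ii)] The number of entries at most $n$ on the line $z+\bZ v$ has a log-concave law.
\end{enumerate}
The same holds for shifted skew shapes $S(\nu)\setminus S(\mu)$, with $v=(1,1)$.
\end{thm}

\subsection{The main inequalities}\label{subsec:main}

Let $\cP$ be a poset, possibly infinite. We call its elements {\it cells}. An {\it ideal} is a subset closed under going down. A {\it translation} of $\cP$ is an order automorphism $\tau$ such that $a\le\tau a$ for every cell $a$. The identity is always a translation. Other examples are the shifts of $\bZ^d$ by vectors in $\bZ_{\ge0}^d$, the shift of the second coordinate of $R\times\bZ$ for any poset $R$, and the shift by $(1,1)$ of
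$$
\cP^{\mathrm{sh}}=\{(i,j)\in\bZ^2: i\le j\}.
$$

Fix ideals $B\subset A$ such that $Q=A\setminus B$ is finite. Let $T$ be a uniformly random linear extension of $Q$, and consider the increasing sequence of ideals
$$
\Lambda_n=B\cup\{a\in Q: T(a)\le n\}\qquad(0\le n\le |Q|).
$$
For ideals $\alpha,\beta$ and a cell $a$, put
\begin{equation}\label{eq:def_pN}
p_n[\alpha,\beta]=\bP(\alpha\subset\Lambda_n\subset\beta),\qquad
N_n(a)=\bP(\Lambda_n\setminus\Lambda_{n-1}=\{a\}).
\end{equation}
Any event which requires certain cells to be in $\Lambda_n$, and certain others to be outside it, has the form $\{\alpha\subset\Lambda_n\subset\beta\}$. The following is our main theorem.

\begin{thm}\label{thm:main}
Let $\tau$ be a translation of $\cP$, and let $n\le n'$.
\begin{enumerate}
\item[(i)] For ideals $\alpha\subset\alpha'$ and $\beta\subset\beta'$,
\begin{equation}\label{eq:main1}
p_n[\tau\alpha',\tau\beta']\;p_{n'}[\alpha,\beta]\le p_n[\tau\alpha,\tau\beta]\;p_{n'}[\alpha',\beta'].
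\end{equation}
\item[(ii)] For cells $a\le b$ and $n\ge1$,
\begin{equation}\label{eq:main2}
N_n(\tau b)\,N_{n'}(a)\le N_n(\tau a)\,N_{n'}(b).
\end{equation}
\item[(iii)] For all ideals $\alpha,\beta$, the number $p_n[\tau^k\alpha,\tau^k\beta]$ is log-concave in $k$, and also in $n$. For each cell $z$, the number $N_n(\tau^kz)$ is log-concave in $k$.
\end{enumerate}
\end{thm}

Taking $\tau$ to be the identity gives statements that need no symmetry at all.

\begin{corollary}\label{cor:all}
Let $T$ be a uniformly random linear extension of an arbitrary finite poset.
\begin{enumerate}
\item[(i)] For each $n$, the probability $\bP(T(z)=n)$ is unimodal as $z$ runs along any chain.
\item[(ii)] If $a<b$, then $T(a)$ is smaller than $T(b)$ in the likelihood ratio order:
$$
\bP(T(a)=n')\,\bP(T(b)=n)\le\bP(T(a)=n)\,\bP(T(b)=n')\qquad(n\le n').
$$
\end{enumerate}
\end{corollary}

The definitions \eqref{eq:def_pN} make sense for any random sequence of ideals that grows one cell at a time. We regard a shifted diagram as an ideal of $\cP^{\mathrm{sh}}$ by adjoining all cells with $i\le0$. We regard an ordinary diagram as an ideal of $\bZ^2$ by adjoining all cells with $i\le0$ or $j\le0$.

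\begin{thm}\label{thm:limits}
All statements of Theorem \ref{thm:main} hold for the following processes, which are defined in Section \ref{sec:Plancherel}.
\begin{enumerate}
\item[(i)] The growth of strict partitions given by any extreme spin character of $S_\infty$, with $\tau$ the shift by $(r,r)$, $r\ge0$.
\item[(ii)] The growth of partitions given by any extreme character of $S_\infty$, with $\tau$ any shift in $\bZ_{\ge0}^2$.
\item[(iii)] The Jack--Plancherel growth with any parameter $\theta>0$, with $\tau$ any shift in $\bZ_{\ge0}^2$.
\end{enumerate}
\end{thm}

In (ii) and (iii), for instance, the side of the Durfee square has a log-concave law at each fixed size. Likewise, the joint probability $\bP(\lambda_1=a_1+k,\dots,\lambda_r=a_r+k)$ is log-concave in $k$.

\subsection{Related research and the aim}

Stanley \cite{Stanley} deduced from the Alexandrov--Fenchel inequality that $\bP(T(z)=n)$ is log-concave in $n$. Chan and Pak \cite{CP1} gave a proof by linear algebra. For linear extensions, the log-concavity in $n$ in Theorem \ref{thm:main} (iii) is a form of Stanley's inequality, so our argument reproves it (Remark \ref{rem:Stanley}). We have not found the other assertions of Theorem \ref{thm:main}, or Corollary \ref{cor:all}, in the literature.

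Chen \cite{Chen} conjectured that the first row of a Plancherel random partition of $n$ has a log-concave law; see also \cite{BLS}. Baslingker, Krishnapur and Madiman \cite{BKM} proved log-concavity of rows for the Poissonized Plancherel measure and for Schur measures, in which the size is random. Xia \cite{Xia} proved the conjecture for very large $n$, and Li \cite{Li} proved it for all $n$, with strict inequalities. In its weak form, it is one case of Theorem \ref{thm:limits} (ii).

Li's paper is the closest to this one. Li couples the Plancherel measures conditioned on two adjacent first-row lengths, using Markov chains that preserve a relation between partitions, and then compares the chances that the first row grows or shrinks. Our proof follows this strategy. Order-preserving couplings of Markov chains go back to Holley \cite{Holley}.

Our aim is to show that this log-concavity is a property of linear extensions in general, and needs no product formula. Two observations make this possible. First, the monotonicity required by the coupling follows, for every poset, from a form of Fishburn's inequality \cite{Fishburn} due to Chan and Pak \cite{CP2}; see also the cell transfer theorem of Lam and Pylyavskyy \cite{LP}. Second, this monotonicity survives conditioning on an arbitrary interval of ideals, even when the two ideals have different sizes.

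We do not prove that the first {\it part} of a shifted Plancherel partition has a log-concave law. Section \ref{sec:open} explains why that question is different.

\subsection{Outline of the paper}

Section \ref{sec:growth} defines monotone growth processes and constructs the coupling. Section \ref{sec:ineq} derives the inequalities for all such processes. Section \ref{sec:LE} shows that linear extensions are monotone, and proves Theorems \ref{thm:tableaux} and \ref{thm:main} and Corollary \ref{cor:all}. Section \ref{sec:Plancherel} proves Theorems \ref{thm:shifted} and \ref{thm:limits}. Section \ref{sec:open} lists open problems.

\section{Monotone growth processes}\label{sec:growth}

\subsection{Definitions}

We write $\lambda+a$ and $\lambda-a$ for $\lambda\cup\{a\}$ and $\lambda\setminus\{a\}$. Two elementary facts will be used often.
\begin{itemize}
\item If $\tau$ is a translation and $\lambda$ is an ideal, then $\tau\lambda$ is an ideal and $\lambda\subset\tau\lambda$. Indeed, $a\in\lambda$ implies $\tau^{-1}a\in\lambda$.
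\item If $\kappa\subset\lambda$ are ideals with finite difference, then one can pass from $\kappa$ to $\lambda$ through ideals, adding one cell at a time.
\end{itemize}

Fix ideals $B\subset A$, and put $m=|A\setminus B|$, which may now be infinite. Let $\cI_n$ be the set of ideals $\lambda$ with $B\subset\lambda\subset A$ and $|\lambda\setminus B|=n$. We call $n$ the {\it rank} of $\lambda$, and assume that each $\cI_n$ is finite.

A {\it growth process} is a random sequence $\Lambda_0\subset\Lambda_1\subset\cdots$, with $\Lambda_n\in\cI_n$ for each integer $0\le n\le m$, such that
$$
\bP(\Lambda_n=\kappa,\ \Lambda_{n+1}=\lambda)>0\quad\text{whenever }\kappa\in\cI_n,\ \lambda\in\cI_{n+1},\ \kappa\subset\lambda.
$$
In particular, each $\lambda\in\cI_n$ has positive probability. For such $\lambda$ and a cell $a$, define
\begin{align*}
u(\lambda,a)&=\bP(\Lambda_{n+1}\setminus\Lambda_n=\{a\}\mid\Lambda_n=\lambda),\\
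d(\lambda,a)&=\bP(\Lambda_{n}\setminus\Lambda_{n-1}=\{a\}\mid\Lambda_n=\lambda),
\end{align*}
with $u(A,\cdot)=0$ and $d(B,\cdot)=0$.

\begin{definition}
Let $\tau$ be a translation. A growth process is {\it $\tau$-monotone} if, whenever $x\in\cI_n$, $y\in\cI_{n'}$, $n\le n'$ and $x\subset\tau y$, we have
\begin{align}
u(x,a)&\le u(y,\tau^{-1}a)\quad\text{for all }a\notin\tau y,\tag{U}\\
d(x,a)&\ge d(y,\tau^{-1}a)\quad\text{for all }a\in x.\tag{D}
\end{align}
\end{definition}

\subsection{A chain on an interval}

For ideals $\alpha,\beta$, let $J=[\alpha,\beta]$ be the set of ideals $\lambda$ with $\alpha\subset\lambda\subset\beta$. Put $J_n=J\cap\cI_n$ and $\tau J=[\tau\alpha,\tau\beta]$. If $J_n\ne\emptyset$, let $\pi_n^J$ be the law of $\Lambda_n$ conditioned on $\Lambda_n\in J$.

For $n<m$, we define a Markov chain on $J_n$. One step from $\kappa$ is as follows.
\begin{enumerate}
\item Draw a cell $a$ from $u(\kappa,\cdot)$. If $a\notin\beta$, stay at $\kappa$.
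\item Otherwise put $\lambda=\kappa+a$. Draw a cell $b$ from $d(\lambda,\cdot)$ conditioned on $b\notin\alpha$, and move to $\lambda-b$.
\end{enumerate}
The conditioning is legitimate, because
$$
D(\lambda):=\sum_{b\notin\alpha}d(\lambda,b)\ge d(\lambda,a)>0.
$$

\begin{lemma}\label{lem:chain}
The chain is irreducible, and its stationary law is $\pi_n^J$.
\end{lemma}

\begin{proof}
Suppose that one step can lead from $\kappa$ to $\kappa'\neq\kappa$. Write $\lambda=\kappa\cup\kappa'=\kappa+a=\kappa'+b$. The transition probability, multiplied by $\bP(\Lambda_n=\kappa)$, is
$$
\bP(\Lambda_n=\kappa)\,u(\kappa,a)\,\frac{d(\lambda,b)}{D(\lambda)}
=\bP(\Lambda_{n+1}=\lambda)\,\frac{d(\lambda,a)\,d(\lambda,b)}{D(\lambda)}.
$$
This is symmetric in $\kappa$ and $\kappa'$, so $\pi_n^J$ is reversible.

Now take any distinct $\kappa,\kappa'\in J_n$. Let $a$ be minimal in $\kappa'\setminus\kappa$, and let $b$ be maximal in $\kappa\setminus\kappa'$. Then $\kappa+a$ is an ideal. No cell of $\kappa'$ lies above $b$, so $b$ is maximal in $\kappa+a$. Moreover $a\in A\cap\beta$ and $b\notin B\cup\alpha$. Hence the step from $\kappa$ to $\kappa+a-b$ has positive probability, and it decreases $|\kappa\setminus\kappa'|$. This proves irreducibility.
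\end{proof}

\subsection{The coupling}

\begin{prop}\label{prop:coupling}
Suppose that the process is $\tau$-monotone. Let $J=[\alpha,\beta]$ and $n\le n'$, and assume that $(\tau J)_n$ and $J_{n'}$ are nonempty. Then there is a random pair $(x,y)$, where $x$ has law $\pi_n^{\tau J}$ and $y$ has law $\pi_{n'}^J$, such that $x\subset\tau y$ almost surely.
\end{prop}

\begin{proof}
If $n'=m$, then $y=A$, and any coupling works because $x\subset A\subset\tau A$. Assume that $n'<m$, and put
$$
\Omega=\{(x,y)\in(\tau J)_n\times J_{n'}: x\subset\tau y\}.
$$

We first show that $\Omega\ne\emptyset$. Choose $x_0\in(\tau J)_n$ and $y\in J_{n'}$. The ideal $B\cup\tau\alpha$ is contained in $x_0$, so it has rank at most $n$. The larger ideal $y\cup\tau\alpha$ is contained in $A$ and has finite rank at least $n$. Choose an ideal $x$ of rank $n$ between the two. Then $\tau\alpha\subset x\subset\tau y\subset\tau\beta$, so $(x,y)\in\Omega$.

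Next we couple one step of the chains on $(\tau J)_n$ and $J_{n'}$, starting from $(x,y)\in\Omega$. We follow the second chain through $Y=\tau y$. Thus $x$ and $Y$ both lie in $[\tau\alpha,\tau\beta]$. We use the following fact: if two probability laws satisfy $p(c)\le q(c)$ for all $c$ in a set $E$, then samples from them can be coupled so that they agree whenever the sample from $p$ lies in $E$.

{\it Adding a cell.} By (U), we can draw the cell $a$ for $x$ and the cell $a'$ for $Y$ so that $a'=a$ whenever $a\notin Y$. There are three cases.
\begin{itemize}
\item If $a\notin\tau\beta$, then $a\notin Y$ and $a'=a$. Both chains stay.
\item If $a\in\tau\beta$ and $a'\notin\tau\beta$, then $a\ne a'$, so $a\in Y$. Here $Y$ stays, and $x$ moves to a subset of $x+a\subset Y$.
\item If $a,a'\in\tau\beta$, then $x^+=x+a$ is contained in $Y^+=Y+a'$, and both chains go on to remove a cell.
\end{itemize}

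{\it Removing a cell.} In the last case, put $y^+=\tau^{-1}Y^+$. By (D),
\begin{equation}\label{eq:Dplus}
d(y^+,\tau^{-1}b)\le d(x^+,b)\qquad(b\in x^+).
\end{equation}
Since $\tau\alpha\subset x^+$, the two normalizing constants satisfy
$$
1-\sum_{b\in\tau\alpha}d(y^+,\tau^{-1}b)\ \ge\ 1-\sum_{b\in\tau\alpha}d(x^+,b).
$$
Therefore \eqref{eq:Dplus} remains true after both laws are conditioned on $b\notin\tau\alpha$. So we can draw the cell $b$ removed from $x^+$ and the cell $b'$ removed from $Y^+$ in such a way that $b=b'$ whenever $b'\in x^+$. Whether or not $b'\in x^+$, we obtain $x^+-b\subset Y^+-b'$.

We have constructed a Markov chain on the finite nonempty set $\Omega$, whose coordinates move as the two given chains. Take any stationary law for it. Its marginals are stationary for those chains, so they are $\pi_n^{\tau J}$ and $\pi_{n'}^J$ by Lemma \ref{lem:chain}.
\end{proof}

\section{Inequalities for monotone processes}\label{sec:ineq}

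In this section $(\Lambda_n)$ is a growth process, and we write $p_n(J)=\bP(\Lambda_n\in J)$.

\subsection{Intervals}

\begin{prop}\label{prop:intervals}
A $\tau$-monotone process satisfies \eqref{eq:main1}.
\end{prop}

\begin{proof}
We may assume that the left side is positive. The interval $J=[\alpha,\beta']$ contains both $[\alpha,\beta]$ and $[\alpha',\beta']$. Hence $p_n(\tau J)$ and $p_{n'}(J)$ are positive. Take $(x,y)$ from Proposition \ref{prop:coupling}.

If $\tau\alpha'\subset x$, then $\alpha'\subset y$. If $y\subset\beta$, then $x\subset\tau\beta$. These two implications give
$$
\frac{p_n[\tau\alpha',\tau\beta']}{p_n(\tau J)}\le\frac{p_{n'}[\alpha',\beta']}{p_{n'}(J)},
\qquad
\frac{p_{n'}[\alpha,\beta]}{p_{n'}(J)}\le\frac{p_n[\tau\alpha,\tau\beta]}{p_n(\tau J)}.
$$
Their product is \eqref{eq:main1}.
\end{proof}

\subsection{Single cells}

For cells $a<b$, let $J(a,b)$ be the set of ideals which contain $a$ but not $b$. It is the interval $[\{c:c\le a\},\{c:c\not\ge b\}]$. The process enters this interval exactly when $a$ is added, and leaves it exactly when $b$ is added. Thus, for $J=J(a,b)$ and $S_n(J)=\bP(\Lambda_{n-1}\in J,\ \Lambda_n\in J)$,
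\begin{equation}\label{eq:flux}
p_{n-1}(J)=S_n(J)+N_n(b),\qquad p_n(J)=S_n(J)+N_n(a).
\end{equation}

\begin{prop}\label{prop:cells}
A $\tau$-monotone process satisfies \eqref{eq:main2}.
\end{prop}

\begin{proof}
We may assume that $a<b$, $N_n(\tau b)>0$ and $N_{n'}(a)>0$. Put $J=J(a,b)$, $S=S_n(\tau J)$ and $S'=S_{n'}(J)$.

We first check that $S$ and $S'$ are positive. There is $\kappa\in\cI_{n-1}$ to which $\tau b$ can be added. It contains $a$ and $\tau a$, but not $\tau b$. There is also $\lambda\in\cI_{n'}$ in which $a$ is maximal. It contains neither $b$ nor $\tau b$. The ideals $\kappa\subset\kappa\cup\lambda$ lie in $\tau J$, and their ranks are $n-1$ and at least $n$. Hence some ideal of $(\tau J)_n$ contains $\kappa$, and $S>0$. The ideals $\kappa\cap\lambda\subset\lambda$ lie in $J$, and their ranks are at most $n'-1$ and exactly $n'$. Hence $S'>0$.

Apply Proposition \ref{prop:coupling} at the ranks $n-1$ and $n'-1$. Since $\tau b\notin\tau y$, condition (U) gives $u(x,\tau b)\le u(y,b)$. Taking expectations and using \eqref{eq:flux}, we get
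$$
\frac{N_n(\tau b)}{S+N_n(\tau b)}\le\frac{N_{n'}(b)}{S'+N_{n'}(b)},
\qquad\text{that is,}\qquad N_n(\tau b)\,S'\le N_{n'}(b)\,S.
$$
Now apply it at the ranks $n$ and $n'$. Since $\tau a\in x$, condition (D) gives $d(y,a)\le d(x,\tau a)$. Therefore
$$
\frac{N_{n'}(a)}{S'+N_{n'}(a)}\le\frac{N_n(\tau a)}{S+N_n(\tau a)},
\qquad\text{that is,}\qquad N_{n'}(a)\,S\le N_n(\tau a)\,S'.
$$
Multiply the two inequalities and cancel $SS'$.
\end{proof}

\subsection{Log-concavity}

\begin{prop}\label{prop:LC}
If a growth process is $\tau^s$-monotone for every $s\ge0$, then it satisfies Theorem \ref{thm:main} (iii).
\end{prop}

\begin{proof}
Let $r,s\ge0$. Apply \eqref{eq:main1} with $n=n'$ and the translation $\tau^s$ to the ideals $\tau^k\alpha\subset\tau^{k+r}\alpha$ and $\tau^k\beta\subset\tau^{k+r}\beta$. This is \eqref{eq:LC} for the sequence $p_n[\tau^k\alpha,\tau^k\beta]$. In the same way, \eqref{eq:main2} for the cells $\tau^kz\le\tau^{k+r}z$ is \eqref{eq:LC} for the sequence $N_n(\tau^kz)$.

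It remains to show that $p_n=p_n(J)$ is log-concave in $n$ for each interval $J=[\alpha,\beta]$. Put $S_n=\bP(\Lambda_{n-1}\in J,\ \Lambda_n\in J)$. If $\kappa\in J_r$, $\lambda\in J_s$ and $r<s$, we can pass from $\kappa$ to $\kappa\cup\lambda$ inside $J$, one cell at a time. So the support of $(p_n)$ is an interval, and $S_n>0$ whenever $p_{n-1}p_n>0$.

Suppose that $p_{n-1}$, $p_n$ and $p_{n+1}$ are positive. Put
$$
U(\lambda)=1-\sum_{a\notin\beta}u(\lambda,a),\qquad D(\lambda)=1-\sum_{b\in\alpha}d(\lambda,b).
$$
For ideals $x\subset y$ in $J$, conditions (U) and (D) for the identity give $U(x)\ge U(y)$ and $D(x)\le D(y)$. The mean of $U$ under $\pi_j^J$ is $S_{j+1}/p_j$ for $j=n-1,n$. The mean of $D$ under $\pi_j^J$ is $S_j/p_j$ for $j=n,n+1$. Proposition \ref{prop:coupling} for the identity now gives
$$
\frac{S_{n+1}}{p_n}\le\frac{S_n}{p_{n-1}},\qquad \frac{S_n}{p_n}\le\frac{S_{n+1}}{p_{n+1}}.
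$$
Their product yields $p_{n-1}p_{n+1}\le p_n^2$.
\end{proof}

\section{Linear extensions}\label{sec:LE}

\subsection{Fishburn's inequality}

For a finite poset $R$, put $w(R)=e(R)/|R|!$. For finite $\cP$, the next lemma is \cite[Theorem 3.4]{CP2}. We include a proof, because our ideals are usually infinite.

\begin{lemma}\label{lem:Fishburn}
Let $\kappa\subset\lambda$ and $\kappa'\subset\lambda'$ be ideals of $\cP$ with finite differences. Then
$$
w(\lambda\setminus\kappa)\,w(\lambda'\setminus\kappa')\le
w\bigl((\lambda\cup\lambda')\setminus(\kappa\cup\kappa')\bigr)\,
w\bigl((\lambda\cap\lambda')\setminus(\kappa\cap\kappa')\bigr).
$$
\end{lemma}

\begin{proof}
Let $W_M(\kappa,\lambda)$ be the set of order-preserving maps $\varphi:\cP\to\{0,1,\dots,M+1\}$ with $\varphi^{-1}(0)=\kappa$ and $\varphi^{-1}(M+1)=\cP\setminus\lambda$. These correspond to the order-preserving maps from $\lambda\setminus\kappa$ to $\{1,\dots,M\}$. Counting the injective ones, we find
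\begin{equation}\label{eq:orderpoly}
|W_M(\kappa,\lambda)|\sim w(\lambda\setminus\kappa)\,M^{|\lambda\setminus\kappa|}\qquad(M\to\infty).
\end{equation}
If $\varphi\in W_M(\kappa,\lambda)$ and $\varphi'\in W_M(\kappa',\lambda')$, then
$$
\min(\varphi,\varphi')\in W_M(\kappa\cup\kappa',\lambda\cup\lambda'),\qquad
\max(\varphi,\varphi')\in W_M(\kappa\cap\kappa',\lambda\cap\lambda').
$$
Daykin's inequality \cite{Daykin,AD} states that $|X||X'|\le|X\wedge X'||X\vee X'|$ for finite subsets $X,X'$ of a distributive lattice. Here $X\wedge X'$ and $X\vee X'$ are the sets of pairwise meets and joins. It gives
$$
|W_M(\kappa,\lambda)|\,|W_M(\kappa',\lambda')|\le
|W_M(\kappa\cup\kappa',\lambda\cup\lambda')|\,|W_M(\kappa\cap\kappa',\lambda\cap\lambda')|.
$$
By \eqref{eq:orderpoly}, the two sides grow with the same power of $M$: each cell is counted equally often in the two pairs of differences. Comparing leading coefficients proves the lemma.
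\end{proof}

\subsection{Monotonicity}

\begin{prop}\label{prop:LEmonotone}
The process $(\Lambda_n)$ of Subsection \ref{subsec:main} is a growth process, and it is $\tau$-monotone for every translation $\tau$.
\end{prop}

\begin{proof}
If $\lambda\in\cI_n$ and $\lambda+a\in\cI_{n+1}$, the event $\{\Lambda_n=\lambda,\ \Lambda_{n+1}=\lambda+a\}$ has probability
$$
e(\lambda\setminus B)\,e(A\setminus(\lambda+a))/e(Q)>0.
$$
Also $\bP(\Lambda_n=\lambda)=e(\lambda\setminus B)\,e(A\setminus\lambda)/e(Q)$. Hence the nonzero values of $u$ and $d$ are
\begin{equation}\label{eq:ud}
u(\lambda,a)=\frac{1}{m-n}\,\frac{w(A\setminus(\lambda+a))}{w(A\setminus\lambda)},\qquad
d(\lambda,a)=\frac1n\,\frac{w((\lambda-a)\setminus B)}{w(\lambda\setminus B)}.
\end{equation}
Let $x\in\cI_n$, $y\in\cI_{n'}$, $n\le n'$ and $x\subset\tau y$. For a cell $a$, write $b=\tau^{-1}a$.

To prove (U), suppose that $a\notin\tau y$ and $u(x,a)>0$. Apply Lemma \ref{lem:Fishburn} to the pairs $x+a\subset A$ and $\tau y\subset\tau A$. Their unions are $\tau(y+b)\subset\tau A$, and their intersections are $x\subset A$. In particular $y+b\in\cI_{n'+1}$. Since $\tau$ preserves $w$, we obtain
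$$
w(A\setminus(x+a))\,w(A\setminus y)\le w(A\setminus(y+b))\,w(A\setminus x).
$$
As $m-n\ge m-n'>0$, formula \eqref{eq:ud} gives $u(x,a)\le u(y,b)$.

To prove (D), suppose that $a\in x$ and $d(y,b)>0$. Apply the lemma to the pairs $B\subset x$ and $\tau B\subset\tau(y-b)$. Their unions are $\tau B\subset\tau y$, and their intersections are $B\subset x-a$. In particular $x-a\in\cI_{n-1}$. We obtain
$$
w(x\setminus B)\,w((y-b)\setminus B)\le w(y\setminus B)\,w((x-a)\setminus B).
$$
As $0<n\le n'$, formula \eqref{eq:ud} gives $d(y,b)\le d(x,a)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every nonnegative power of a translation is a translation. So the theorem follows from Proposition \ref{prop:LEmonotone} and Propositions \ref{prop:intervals}--\ref{prop:LC}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Take $\cP=A$ to be the given poset, $B=\emptyset$, and $\tau$ the identity. Part (ii) is \eqref{eq:main2}.

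For (i), we must exclude cells $a<b<c$ with $N_n(b)<N_n(a)$ and $N_n(b)<N_n(c)$. Given such cells, put $J=J(a,b)$ and $J'=J(b,c)$. By \eqref{eq:flux}, we have $p_n(J)>p_{n-1}(J)$ and $p_{n-1}(J')>p_n(J')$. Hence
$$
p_{n-1}(J')\,p_n(J)>p_{n-1}(J)\,p_n(J').
$$
Both endpoints of $J$ are contained in the corresponding endpoints of $J'$, so this contradicts \eqref{eq:main1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tableaux}]
Take $\cP=\bZ^d$, or $\cP=\cP^{\mathrm{sh}}$ in the shifted case, and let $\tau$ be the shift by $v$. Let $A$ be the ideal generated by $Q$. Since $Q$ contains every cell of $\cP$ lying between two of its cells, $B=A\setminus Q$ is an ideal. We may assume that the line meets $Q$. Part (i) is then contained in Theorem \ref{thm:main} (iii).

For (ii), write the line as $z_k=\tau^kz_0$, where $z_0,\dots,z_{L-1}$ are its cells in $Q$. Then $z_k\in B$ for $k<0$, and $z_k\notin A$ for $k\ge L$. So, for every integer $k$, the line carries exactly $k$ entries at most $n$ if and only if
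$$
\Lambda_n\in J(z_{k-1},z_k)=\tau^kJ(z_{-1},z_0).
$$
Apply Theorem \ref{thm:main} (iii) again.
\end{proof}

\begin{remark}\label{rem:Stanley}
Let $R$ be a finite poset and $z\in R$. Take $\cP=Q=R\setminus\{z\}$, $\alpha=\{c:c<z\}$ and $\beta=\{c:c\not\ge z\}$. Then $R$ has exactly $e(Q)\,p_n[\alpha,\beta]$ linear extensions with $T(z)=n+1$. The log-concavity of $p_n[\alpha,\beta]$ in $n$ is therefore Stanley's inequality.
\end{remark}

\section{Plancherel-type measures}\label{sec:Plancherel}

\subsection{Strict partitions}

Let $\gamma=(\gamma_1\ge\gamma_2\ge\cdots\ge0)$ satisfy $\sum_i\gamma_i\le1$. These sequences index the extreme spin characters of $S_\infty$; see \cite{Nazarov,Ivanov}. The Schur $P$-function $P_\lambda$ is a polynomial in the odd power sums $\mathsf p_1,\mathsf p_3,\dots$. Let $P_\lambda(\gamma)$ be its value at $\mathsf p_1=1$ and $\mathsf p_r=\sum_i\gamma_i^r$ for $r=3,5,\dots$.

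Fix a strict partition $\mu$ with $P_\mu(\gamma)>0$. The process in Theorem \ref{thm:limits} (i) starts at $\mu$. It gives probability $P_\lambda(\gamma)/P_\mu(\gamma)$ to each path from $\mu$ to $\lambda$ that adds one box at a time.

We use the factorial Schur $P$-functions $P_\lambda^*$; see \cite{Ivanov} and \cite[Section 2]{M}. The function $P^*_\lambda$ equals $P_\lambda$ plus a polynomial in the odd power sums of degree less than $|\lambda|$. For strict $\nu$ with $|\nu|\ge|\lambda|$, it satisfies
\begin{equation}\label{eq:factorial}
\frac{g^{\nu/\lambda}}{g^\nu}=\frac{P^*_\lambda(\nu)}{|\nu|(|\nu|-1)\cdots(|\nu|-|\lambda|+1)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:limits} (i)]
For a large integer $M$, put
$$
L=\Bigl\lceil \bigl(2M(1-\textstyle\sum_i\gamma_i)\bigr)^{1/2}+M^{1/4}\Bigr\rceil,\qquad
\nu_i=\lfloor\gamma_iM\rfloor+L+1-i\quad(1\le i\le L).
$$
Then $\nu$ is strict, $|\nu|\sim M$, and $\nu_i/|\nu|\to\gamma_i$ for every $i$ as $M\to\infty$. Since $\nu_i/|\nu|\le1/i$, dominated convergence gives $\mathsf p_r(\nu)/|\nu|^r\to\sum_i\gamma_i^r$ for $r\ge3$. Also $\mathsf p_1(\nu)=|\nu|$. By \eqref{eq:factorial}, we have $g^{\nu/\lambda}/g^\nu\to P_\lambda(\gamma)$ for every $\lambda$.

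In particular $S(\mu)\subset S(\nu)$ for large $M$. In a uniformly random standard tableau of shape $S(\nu)\setminus S(\mu)$, a given initial path from $\mu$ to $\lambda$ has probability
$$
\frac{g^{\nu/\lambda}}{g^{\nu/\mu}}\longrightarrow\frac{P_\lambda(\gamma)}{P_\mu(\gamma)}.
$$
Theorem \ref{thm:main} applies to this tableau, with $B$ and $A$ the ideals of $\cP^{\mathrm{sh}}$ associated with $\mu$ and $\nu$. Each of its assertions is a family of weak inequalities involving finitely many path probabilities. So they all pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shifted}]
Take $\gamma=0$. Then $P_\lambda(0)$ is the coefficient of $\mathsf p_1^{|\lambda|}$ in $P_\lambda$, which equals $2^{|\lambda|-\ell(\lambda)}g^\lambda/|\lambda|!$; see \cite[Section 2]{M}. There are $g^{\lambda/\mu}$ paths from $\mu$ to $\lambda$, so the law of $\Lambda_n$ is \eqref{eq:Pmu}.

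Let $\tau$ be the shift by $(1,1)$. For $c\ge0$ and $a\ge1$, the relevant events are
$$
\{m_c(\lambda)=k\}=\tau^kJ\bigl((0,c),(1,c+1)\bigr),\qquad
\{\lambda_k=a\}=\tau^kJ\bigl((0,a-1),(0,a)\bigr).
$$
The first interval contains no shifted diagram for $k<0$, and the second contains none for $k\le0$. Parts (i) and (ii) now follow from the log-concavity statements of Theorem \ref{thm:limits} (i). Part (iii) is \eqref{eq:main1} for the intervals $\{\lambda_k=a\}$ and $\{\lambda_k=b\}$ and the translation $\tau^{k'-k}$.
\end{proof}

\subsection{Ordinary partitions}

Let $\omega$ be the Thoma parameter of an extreme character of $S_\infty$, and let $s_\lambda(\omega)$ be the corresponding specialization of the Schur function, normalized by $s_{(1)}(\omega)=1$. The process in Theorem \ref{thm:limits} (ii) gives probability $s_\lambda(\omega)$ to each path from $\emptyset$ to $\lambda$. For the regular character, $s_\lambda(\omega)=f^\lambda/|\lambda|!$, and the law of $\Lambda_n$ is the Plancherel measure.

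\begin{proof}[Proof of Theorem \ref{thm:limits} (ii)]
Vershik and Kerov \cite{VK} proved that, for every $\omega$, there is a sequence of partitions $\nu$ with $|\nu|\to\infty$ along which $f^{\nu/\lambda}/f^\nu\to s_\lambda(\omega)$ for all $\lambda$. The ratio $f^{\nu/\lambda}/f^\nu$ is the probability of a given initial path to $\lambda$ in a uniformly random standard tableau of shape $\nu$. Apply Theorem \ref{thm:main} in $\bZ^2$ and pass to the limit as before.
\end{proof}

\subsection{Jack--Plancherel measures}

Fix $\theta>0$. For a box $s$ of a partition $\lambda$, put $h_\lambda(s)=\operatorname{arm}_\lambda(s)+\theta\operatorname{leg}_\lambda(s)$. Suppose that the box $a$ can be added to $\lambda$. Let $C$ be the set of boxes of $\lambda$ in the column of $a$, and let $R$ be the set of those in its row. The Jack--Plancherel growth is the Markov chain started at $\emptyset$ with transition probabilities
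\begin{equation}\label{eq:Jack_u}
u(\lambda,a)=\prod_{s\in C}\frac{h_\lambda(s)+1}{h_\lambda(s)+\theta+1}\ \prod_{s\in R}\frac{h_\lambda(s)+\theta}{h_\lambda(s)+\theta+1}.
\end{equation}
Its law at time $n$ is
$$
\bP(\Lambda_n=\lambda)=\frac{\theta^n\,n!}{\prod_{s\in\lambda}(h_\lambda(s)+1)(h_\lambda(s)+\theta)};
$$
see \cite{Kerov} and \cite[VI.6, VI.10]{Macdonald}. These two formulas give
\begin{equation}\label{eq:Jack_d}
d(\lambda+a,a)=\frac1{|\lambda|+1}\prod_{s\in C}\frac{h_\lambda(s)+2\theta}{h_\lambda(s)+\theta}\ \prod_{s\in R}\frac{h_\lambda(s)+2}{h_\lambda(s)+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:limits} (iii)]
This is a growth process with $A=\bZ^2$ and $B=\{(i,j): i\le0\text{ or }j\le0\}$. By Section \ref{sec:ineq}, it suffices to show that it is $\tau$-monotone for every shift $\tau$ in $\bZ_{\ge0}^2$.

Suppose that $x\subset\tau y$, that $a$ can be added to $x$, and that $a\notin\tau y$. Then $b=\tau^{-1}a$ can be added to $y$. If $s$ is a box of $y$ in the column of $b$, then $\tau s$ is a box of $x$ in the column of $a$. These two boxes have the same leg, and $x\subset\tau y$ gives $\operatorname{arm}_x(\tau s)\le\operatorname{arm}_y(s)$. The same holds in the row, with arms and legs exchanged. In both cases
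$$
h_x(\tau s)\le h_y(s).
$$
The diagram $x$ may also have further boxes in the row and column of $a$. Each factor in \eqref{eq:Jack_u} is less than $1$ and increasing in $h$. Hence $u(x,a)\le u(y,b)$, which is (U).

For (D), suppose that $x\subset\tau y$, $|x|\le|y|$, $a\in x$, and $b=\tau^{-1}a$ can be removed from $y$. Then $a$ can be removed from $x$, and the comparison above applies to $x-a\subset\tau(y-b)$. Each factor in the products in \eqref{eq:Jack_d} is greater than $1$ and decreasing in $h$. Since $|x|\le|y|$, we obtain $d(x,a)\ge d(y,b)$.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{The first part of a strict partition}

Is $\bP_{\emptyset,n}(\lambda_1=k)$ log-concave in $k$? For $n=10$ and $k=4,\dots,10$, these probabilities are $1/10!$ times
$$
9216,\quad 774656,\quad 1731584,\quad 909824,\quad 186624,\quad 16384,\quad 512,
$$
which is a log-concave sequence. Theorem \ref{thm:main} does not apply, because the shift by $(0,1)$ is not an automorphism of $\cP^{\mathrm{sh}}$.

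The two cases really differ. The Poissonized statement holds for ordinary partitions \cite{BKM}, but it is false for strict partitions. Indeed,
$$
F_k(t)=\sum_{n\ge0}\frac{t^n}{n!}\,\bP_{\emptyset,n}(\lambda_1=k)
$$
is a polynomial of degree $k(k+1)/2$ with positive leading coefficient. So $F_{k-1}F_{k+1}$ has larger degree than $F_k^2$, and exceeds it for large $t$.

\subsection{Involutions}

B\'ona, Lackner and Sagan \cite{BLS} conjectured that the first row has a log-concave law when the partitions $\lambda$ of $n$ are weighted by $f^\lambda$. This amounts to choosing a standard tableau uniformly among all shapes. Theorem \ref{thm:tableaux} treats one shape at a time, and does not imply the conjecture.

This case is borderline. For the weights $(f^\lambda)^\beta$ considered in \cite{BKM}, the events $\lambda_1=n$, $n-1$, $n-2$ have total weights $1$, $(n-1)^\beta$ and $(1+o(1))\,2^{1-\beta}n^{2\beta}$. Hence log-concavity fails for every $0<\beta<1$ once $n$ is large.

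\subsection{Equality cases}

For which shapes, lines and values of $n$ does equality hold in Theorem \ref{thm:tableaux}? Can \eqref{eq:main1} and \eqref{eq:main2} be proved by explicit injections?

\end{document}
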